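\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Exact noise thresholds of two-way and multi-pass Gaussian continuous-variable quantum cryptography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest excess noise at which a Gaussian continuous-variable quantum key distribution protocol can have a positive Devetak--Winter rate on a thermal-loss channel of transmittance $T$. The protocol may use the channel any number of times in both directions, process any number of modes jointly and decode with a quantum memory. The threshold solves an elementary equation. It tends to $\sqrt{2/3}$ shot-noise units at zero loss and behaves as $2/\ln(1/T)$ at high loss. A one-way squeezed-state protocol attains it, so additional passes cannot raise it. For coherent states and passive optics we obtain a second, lower exact threshold, which is attained by the two-way protocol and by no one-way protocol. We also prove that the optimal two-mode attack on the two-way protocol can be taken symmetric and separable, that the two-way advantage survives this attack at every distance, and that a random phase flip removes its benefit to the eavesdropper.
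\end{abstract}

\section{Introduction}

Quantum key distribution lets two parties, Alice and Bob, agree on a secret key over a channel controlled by an eavesdropper, Eve. Its continuous-variable form (CV-QKD) can be built from Gaussian states, operations and measurements \cite{Weedbrook12}. A basic figure of merit is the tolerable excess noise, above which the key rate is no longer positive.

Two ways of raising it within the Gaussian setting are known. One is to add trusted noise to the raw key. Garc\'ia-Patr\'on and Cerf found that squeezed states with such noise give the best of the standard one-way protocols \cite{GPC09}; see also \cite{Pirandola18}. The other is to use the channel in both directions \cite{Pirandola08,Sun12}. The two ideas have been combined \cite{Sun13,Weedbrook14}, and two-way protocols have a composable security proof \cite{Ghorai19}.

Eve can, however, correlate her attacks on the two directions. Ottaviani, Mancini and Pirandola analysed these two-mode attacks in direct reconciliation \cite{OMP15}. Zhang, Li, Zhao, Yu and Guo treated reverse reconciliation and asked whether the two-way advantage is real once the comparison is fair \cite{Zhang17}. For selected parameters, their simulations indicated that the best attack is symmetric and separable and that the advantage remains. Recent comparisons are also numerical \cite{Sun26}.

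Comparing particular protocols does not show what Gaussian protocols can achieve in general. Ortolano, Pirandola and Banchi optimized, partly numerically, over single-mode Gaussian measurements for one use of the channel, and left multimode measurements open \cite{Ortolano25}. With non-Gaussian operations, a key is possible up to the entanglement-breaking limit of two shot-noise units \cite{Mele25}. To our knowledge, the threshold of multimode, multi-pass Gaussian protocols has not been determined.

Here we determine it, both in general and for coherent states with passive optics. The optimal values are limits of known protocols \cite{GPC09,Weedbrook14}; the new part is the proof that no other protocol in either class does better. We also prove the structure of the optimal attack observed in \cite{Zhang17} for all parameters. Finally, we prove the two-way advantage under that attack at every distance, with optimal trusted noise allowed to both competitors.

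Section~\ref{sec:model} defines the protocols and attacks and derives a formula for the key rate. Section~\ref{sec:attack} finds the optimal two-mode attack. Section~\ref{sec:adv} establishes the thresholds, with one part of the proof in the appendix. Section~\ref{sec:concl} concludes.

\section{Model of two-way and multi-pass CV-QKD protocols under two-mode attacks}\label{sec:model}

We describe the protocols first, then the attacks, and then the key rate. We use shot-noise units, $[x,p]=2i$, and natural logarithms. A mode is represented by its vector $(x,p)$, and all means vanish. We write $J=i\Omega$, where $\Omega$ is the symplectic form, so that $J$ has eigenvalues $\pm1$.

\subsection{Two-way and multi-pass protocols}

Fix the transmittance $0<T<1$ and the excess noise $\eps>0$, and put
\begin{equation}
r=1-T,\qquad W=1+\frac{T\eps}{r},\qquad \mu=rW=1-T+T\eps .
\end{equation}
In the $j$th use of the channel, Eve injects a mode $e_j$ of variance $W$ and keeps the tapped mode $t_j$:
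\begin{equation}\label{eq:channel}
\mathrm{out}_j=\sqrt T\,\mathrm{in}_j+\sqrt r\,e_j,\qquad
t_j=\sqrt r\,\mathrm{in}_j-\sqrt T\,e_j .
\end{equation}
The two-way protocol \cite{Sun12,Zhang17} runs as follows, with vacuum modes $v_A,v_B,v_h$.

\medskip\noindent
Step 1: Bob sends the coherent state $B_2=b+v_B$, where $b$ is Gaussian with variance $V_B-1$ per component. Alice receives $A_{in}$.

\medskip\noindent
Step 2: Alice prepares $A_2=X+v_A$, where $X$ is Gaussian with variance $V_A-1$. She returns $A_{out}=\sqrt\eta\,A_{in}+\sqrt{1-\eta}\,A_2$, with $0\le\eta<1$. The other output of her beam splitter serves for parameter estimation.

\medskip\noindent
Step 3: Bob heterodynes the returned mode $B_3$ and obtains $B_3+\sigma_zv_h$.

\medskip\noindent
Step 4: Bob forms the raw key $Y=B_3+\sigma_zv_h-\kappa b+n$, where $n$ is private Gaussian noise of variance $\Delta\ge0$. Reverse reconciliation and privacy amplification follow.

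\medskip
In the equivalent entanglement-based scheme, $b$ and $X$ come from heterodyning halves of EPR pairs. The choice $\kappa=T\sqrt\eta$ cancels $b$ from $Y$. Reference~\cite{Zhang17} has $\Delta=0$, and $\eta=\kappa=0$ gives the one-way heterodyne protocol.

In a general \emph{Gaussian protocol}, Alice and Bob start with independent Gaussian states of finitely many modes and private classical variables. They perform a fixed finite sequence of the following operations:
\begin{itemize}
\item a local Gaussian unitary;
\item a homodyne measurement, which consumes the mode;
\item forming a linear combination of locally held classical variables, or displacing a mode by one;
\item announcing a classical variable publicly;
\item sending a mode through the channel, in either direction.
\end{itemize}
The raw key is a vector $Y$ of classical variables of one party. We call that party Bob, which covers both directions of reconciliation. Heterodyne detection, amplifiers, entangled inputs and trusted noise are all included.

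We speak of a \emph{coherent-state protocol} if Alice's modes start in the vacuum, her unitaries are passive apart from the displacements above, and she decodes from classical data. No further restriction is placed on Bob. The two-way protocol is of this kind.

\subsection{Two-mode attacks}

In a two-mode attack on the two-way protocol, $e_1$ and $e_2$ are in a Gaussian state with covariance matrix
\begin{equation}
\gamma_e=\begin{pmatrix}W\,I&\mathrm{diag}(C_x,C_p)\\ \mathrm{diag}(C_x,C_p)&W\,I\end{pmatrix},
\qquad \gamma_e+J\ge0 .
\end{equation}
Eve holds its purification and the tapped modes. The allowed pairs $(C_x,C_p)$ form a compact convex set. On the diagonal $C_x=C_p=C$ the constraint is $|C|\le W-1$. There $\gamma_e\ge I$, so the state is a mixture of coherent states and is separable.

In the \emph{independent attack}, each $e_j$ is half of its own EPR pair. This attack is defined for any number of channel uses.

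\subsection{Secret key rate}

The rate of the two-way protocol with reconciliation efficiency $0\le\beta\le1$ is \cite{DW05}
\begin{equation}\label{eq:rate}
K=\beta I(X:Y)-\chi(Y:E),
\end{equation}
where $\chi$ is the Holevo information. For a general Gaussian protocol we use
\begin{equation}\label{eq:rategen}
K=\chi(Y:A)-\chi(Y:E),
\end{equation}
with both terms taken to be finite. Here $A$ is everything from which Alice decodes, possibly including stored modes, and both $A$ and $E$ contain the public messages. Imperfect reconciliation only lowers (\ref{eq:rategen}). Random settings that are independent of the data and announced afterwards, such as bases, give averages of such rates.

For complex linear combinations $R,R'$ of quadratures and classical variables, define
\begin{equation}
\omega(R,R')=\tfrac12[R^\dagger,R'],\qquad
Q_s(R)=\tfrac12\tr\big(\rho\{R^\dagger,R\}\big)+s\,\omega(R,R).
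\end{equation}
On modes with covariance matrix $\gamma$, the form $Q_s$ has matrix $\gamma+sJ$. It is nonnegative for $|s|\le1$ and additive over independent systems. For a system $S$, define the Hermitian matrix $\Gamma_{Y|S}(s)$ by
\begin{equation}\label{eq:Gamma}
c^\dagger\Gamma_{Y|S}(s)\,c=\min_O Q_s(c\cdot Y-O),
\end{equation}
where $O$ runs over the complex linear observables of $S$. For classical $S$ this is the usual conditional covariance matrix. Throughout, $\av{\cdot}$ denotes the average $\frac12\int_{-1}^1(\cdot)\,ds$.

\begin{lemma}\label{lem:holevo}
If $Y$ and $S$ are jointly Gaussian and $\Gamma_Y$ is the covariance matrix of $Y$, then
\[
\chi(Y:S)=\tfrac12\ln\det\Gamma_Y-\tfrac12\av{\ln\det\Gamma_{Y|S}(s)} .
\]
\end{lemma}

\begin{proof}
An $N$-mode Gaussian state has entropy
\begin{equation}\label{eq:entropy}
N(1-\ln2)+\tfrac12\av{\ln\det(\gamma+sJ)} .
\end{equation}
Indeed, $\det(\gamma+sJ)=\prod_k(\nu_k^2-s^2)$ in terms of the symplectic eigenvalues, and integration gives the usual formula. Conditioning on $Y$ replaces $\gamma$ by a Schur complement $\gamma_{|Y}$. Evaluating the determinant of $Q_s$ on $(Y,S)$ in two ways gives
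\[
\det\Gamma_Y\,\det(\gamma_{|Y}+sJ)=\det(\gamma+sJ)\,\det\Gamma_{Y|S}(s),
\]
and the claim follows. If $S$ contains classical variables, condition on them first and use the chain rule.
\end{proof}

Formula (\ref{eq:entropy}) appears in \cite{Rubboli26}. A related integral is used in \cite{Finite26} to prove concavity of the Holevo information in one-way CV-QKD.

\begin{lemma}\label{lem:pur}
Let the quadratures $q$ have covariance matrix $\gamma$, and let $O$ run over the linear observables of a Gaussian purifying system. For $|s|<1$,
\[
\min_OQ_s(\xi\cdot q-O)=(1-s^2)\,\xi^\dagger J(\gamma-sJ)^{-1}J\,\xi .
\]
\end{lemma}

\begin{proof}
Both sides transform alike under symplectic maps, so it suffices to treat one EPR pair, of variance $W$ say. Since $\sigma_zJ\sigma_z=-J$, the Schur complement is
\[
W+sJ-(W^2-1)(W-sJ)^{-1}=(1-s^2)(W-sJ)^{-1}.\qedhere
\]
\end{proof}

The average of the last expression is the scalar
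\begin{equation}\label{eq:f}
f(W)=\av{\frac{1-s^2}{W-s}}=W-(W^2-1)\artanh\frac1W .
\end{equation}
This function is decreasing and strictly convex, with $f(1)=1$ and $f'(1^+)=-\infty$. We put $F=f(W)/r$. Symmetrizing the integrand in $s$ gives
\begin{equation}\label{eq:muF}
\mu F=Wf(W)=\av{\frac{1-s^2}{1-s^2/W^2}}<1 .
\end{equation}

\section{The optimal two-mode attack}\label{sec:attack}

We first reduce Eve's choice to one parameter, and then find the value of it that fixes the tolerable noise. We also consider the \emph{phase-flipped} two-way protocol. In it, Alice multiplies $A_{in}$ by a uniformly random sign and announces the sign afterwards, and Bob multiplies $\kappa$ by it.

\begin{theorem}\label{thm:attack}
For all $T,\eps,V_A,V_B,\eta,\kappa,\Delta$ and $\beta$, the rate (\ref{eq:rate}) is convex in $(C_x,C_p)$. Its minimum is attained by a separable attack with $C_x=C_p$. For the phase-flipped protocol, the minimum is attained by the independent attack.
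\end{theorem}

\begin{proof}
By Lemma~\ref{lem:holevo},
\begin{equation}\label{eq:three}
2K=\av{\ln\det\Gamma_{Y|E}(s)}-\beta\ln\det\Gamma_{Y|X}-(1-\beta)\ln\det\Gamma_Y .
\end{equation}
In the entanglement-based scheme, let $q$ collect all final quadratures of Alice and Bob, including the vacuum modes used for heterodyning and for generating $n$. Their covariance matrix $\gamma$ is affine in $(C_x,C_p)$, Eve purifies it, and $Y=Lq$ for a fixed matrix $L$ of full rank. Lemma~\ref{lem:pur} gives
\[
\Gamma_{Y|E}(s)=(1-s^2)M^\dagger(\gamma-sJ)^{-1}M,\qquad M=JL^{\mathsf T}.
\]
The inverse of $M^\dagger(\gamma-sJ)^{-1}M$ is a Schur complement of $\gamma-sJ$ in a suitable fixed basis. Schur complements are matrix concave, and $\ln\det$ is increasing and concave. Hence the first term of (\ref{eq:three}) is convex. The other two are convex for the same reasons.

Rotating every vector in Steps 1--4 by $\pi/2$ exchanges $C_x$ and $C_p$ and preserves $K$. Therefore $K(C,C)\le K(C_x,C_p)$ for $C=(C_x+C_p)/2$.

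A flipped run becomes an ordinary run when $b$, $v_B$ and $e_1$ are replaced by their negatives. The rate of the phase-flipped protocol is thus
\[
\tfrac12K(C_x,C_p)+\tfrac12K(-C_x,-C_p)\ge K(0,0).\qedhere
\]
\end{proof}

Immunity to two-mode attacks was obtained in \cite{OP16} by switching to one-way operation. With the phase flip, every run remains two-way.

Now take $\beta=1$, $\kappa=T\sqrt\eta$ and $C_x=C_p=C$. Steps 1--4 give $\Gamma_{Y|X}=(\Delta+N_A)I$, where
\begin{equation}
N_A=2+T\eps+\kappa^2\eps+2r\kappa C/\sqrt T .
\end{equation}
This does not depend on $V_A,V_B$, whereas Eve's minimum in (\ref{eq:Gamma}) increases with them. As they tend to infinity, she must cancel $X$ and $b$. This fixes her coefficients for $t_1$ and $t_2$, and leaves
\[
Y-\sqrt{T/r}\;t_2+\frac{\kappa}{\sqrt r}\,t_1
=\frac{e_2-\kappa\sqrt T\,e_1}{\sqrt r}+\sigma_zv_h+\kappa v_B+n .
\]
By Lemma~\ref{lem:pur}, the eigenvalues of $\Gamma_{Y|E}(s)$ therefore increase to $\Delta+N_E(\pm s)$, where
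\begin{equation}\label{eq:NE}
N_E(s)=1-s+\kappa^2(1+s)+\frac{1-s^2}{r}\,w^{\mathsf T}(G-s)^{-1}w,
\end{equation}
\[
G=\begin{pmatrix}W&C\\C&W\end{pmatrix},\qquad w=\begin{pmatrix}-\kappa\sqrt T\\1\end{pmatrix}.
\]
By monotone convergence, the rate increases to
\begin{equation}\label{eq:Kinf}
K_\infty=\av{\ln\frac{\Delta+N_E(s)}{\Delta+N_A}} .
\end{equation}
Let $\Lambda(C)=\av{N_E}-N_A$. Diagonalizing $G$ gives
\begin{align}
\Lambda(C)={}&\frac{(1-\kappa\sqrt T)^2f(W+C)+(1+\kappa\sqrt T)^2f(W-C)}{2r}\nonumber\\
&+\kappa^2(1-\eps)-1-T\eps-\frac{2r\kappa C}{\sqrt T}.\label{eq:Lambda}
\end{align}
This is strictly convex, with infinite slope at $C=\pm(W-1)$. Its minimizer $C_{opt}$ is the unique solution of
\begin{equation}
(1-\kappa\sqrt T)^2f'(W+C)-(1+\kappa\sqrt T)^2f'(W-C)=\frac{4r^2\kappa}{\sqrt T}.
\end{equation}

\begin{lemma}\label{lem:crit}
There are finite $V_A,V_B,\Delta$ with $K>0$ against every two-mode attack if and only if $\Lambda(C_{opt})>0$. For the phase-flipped protocol the condition is $\Lambda(0)>0$.
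\end{lemma}

\begin{proof}
If $\Lambda(C)\le0$, Jensen's inequality gives $K\le K_\infty\le0$ at that $C$. Conversely, $N_E$ and $N_A$ are bounded uniformly in $s$ and $C$, so $K_\infty=\Lambda(C)/\Delta+O(\Delta^{-2})$ uniformly in $C$. If $\Lambda(C_{opt})>0$, one large $\Delta$ therefore makes $K_\infty$ positive for all $C$. The open sets $\{C:K>0\}$ grow with $V_A=V_B$ and cover a compact interval, so one of them covers it. Theorem~\ref{thm:attack} extends positivity to all $(C_x,C_p)$. With the phase flip, only $C=0$ needs to be considered.
\end{proof}

\section{Extent of the two-way advantage}\label{sec:adv}

In this section we take $\beta=1$ and prove matching lower and upper bounds on the tolerable noise. Define three functions of $T$ by
\begin{equation}\label{eq:thresholds}
\eps_1:\ F=\mu+T,\qquad
\eps_2:\ F=\frac{\mu}{1-T+T^2},\qquad
\eps_G:\ F=\mu .
\end{equation}
Each equation has one positive root, because $F$ decreases from $1/r$ and $\mu$ increases from $r$ as $\eps$ grows. By (\ref{eq:muF}), $\mu<1$ at each root. For such $\mu$ we have $\mu<\mu/(1-Tr)<\mu+T$, and hence
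\[
\eps_1<\eps_2<\eps_G<1 .
\]
Written out, the equation for $\eps_G$ is
\begin{equation}
T(2-T)=\Big(W-\frac1W\Big)\artanh\frac1W,\qquad W=1+\frac{T\eps_G}{1-T}.
\end{equation}

As $T\to1$ we have $\mu\to\eps$ and $F\to2/(3\eps)$. Thus $\eps_1\to(\sqrt{33}-3)/6\approx0.457$, while $\eps_2$ and $\eps_G$ tend to $\sqrt{2/3}\approx0.816$. As $T\to0$ with $\eps\le1$,
\[
F-\mu=T\Big(2-\eps\ln\frac2{T\eps}\Big)+O\Big(T^2\ln\frac1T\Big).
\]
Thus $\eps_1\sim\eps_2\sim1/\ln(1/T)$ and $\eps_G\sim2/\ln(1/T)$.

\subsection{Lower bounds on the tolerable noise}

\begin{theorem}\label{thm:lower}
Let $0<T<1$. With suitable finite modulation and trusted noise:
\begin{enumerate}
\item[(a)] The one-way heterodyne protocol has $K>0$ for $\eps<\eps_1$. For every $0<\eta<1$, the two-way protocol has $K>0$ against all two-mode attacks up to a noise strictly greater than $\eps_1$.
\item[(b)] For every $\eps<\eps_2$, the phase-flipped two-way protocol with $\eta$ close to $1$ has $K>0$ against all two-mode attacks.
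\item[(c)] The one-way squeezed-state protocol of \cite{GPC09} has $K>0$ for $\eps<\eps_G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For the one-way protocol, set $\kappa=C=0$ in (\ref{eq:Lambda}). Then $\Lambda=F-1-T\eps$, which is positive exactly for $\eps<\eps_1$.

For $\kappa>0$, use $w^{\mathsf T}(G-s)^{-1}w\ge2u^{\mathsf T}w-u^{\mathsf T}(G-s)u$ with the trial vector $u=\big(-p(W-s)^{-2},\,(W-s)^{-1}\big)^{\mathsf T}$, $p$ real. This gives
\[
w^{\mathsf T}(G-s)^{-1}w\ge\frac1{W-s}+\frac{2p\kappa\sqrt T}{(W-s)^2}+\frac{2Cp-p^2}{(W-s)^3}.
\]
Put $h=W\artanh(1/W)-1$ and $a=\eps(2r+T\eps)=r^2(W^2-1)/T$. Differentiating (\ref{eq:f}) gives
\[
\av{\frac{1-s^2}{(W-s)^2}}=2h,\qquad \av{\frac{1-s^2}{(W-s)^3}}=\frac{f(W)}{W^2-1}.
\]
The choice $p=\kappa\sqrt T\,a/f(W)$ cancels the dependence on $C$ in the resulting bound on $\av{N_E}-N_A$:
\begin{equation}\label{eq:lowerLambda}
\Lambda(C)\ge F-1-T\eps+\frac{\kappa^2}{F}\Big[(1-\eps)F+a\Big(\frac{4Th}{r^2}-1\Big)\Big].
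\end{equation}
Now let $\eps=\eps_1$, so that $F=1+T\eps$. The identity $\mu F=1-(W^2-1)h$ then reads $(1-\eps)F=\eps+ah/r^2$. The square bracket becomes
\[
\eps+a\Big(\frac{(1+4T)h}{r^2}-1\Big).
\]
Since $1/W=r/\mu\ge r$, the power series of $h$ gives $h/r^2\ge1/3+r^2/5$. Hence
\[
\frac{(1+4T)h}{r^2}\ge\frac{1+4T}3+\frac{1-2T}5\ge\frac8{15}.
\]
As $a\le2\eps$, the bracket is at least $\eps/15$. By continuity, the right side of (\ref{eq:lowerLambda}) stays positive slightly above $\eps_1$. Lowering $\eps$ increases $\Lambda(C)$ and shrinks the range of $C$, so Lemma~\ref{lem:crit} proves (a).

(b) As $\eta\to1$, $\Lambda(0)$ tends to $(1+T)[(1-T+T^2)F-\mu]$, which is positive for $\eps<\eps_2$. Apply Lemma~\ref{lem:crit}.

(c) Alice squeezes $x$ to variance $1/V$ and modulates it so that the average input is thermal with variance $V$. Bob measures $x$ and adds noise of variance $\Delta$. Then $\Gamma_{Y|X}=\Delta+\mu+T/V$. As $V\to\infty$, Eve must cancel the input, which leaves $x_e/\sqrt r+n$. By Lemma~\ref{lem:pur}, $\Gamma_{Y|E}(s)$ increases to
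\[
\Delta+\frac{(1-s^2)W}{r(W^2-s^2)},
\]
whose average is $\Delta+F$. The rate tends to $(F-\mu)/(2\Delta)+O(\Delta^{-2})$, which is positive for large $\Delta$.
\end{proof}

The curve $\eps_2$ is also the limit, for large preparation noise, of the threshold given by the rate formula of \cite{Weedbrook14} against the independent attack.

\subsection{Upper bounds on the tolerable noise}

Our main result is that none of the three thresholds can be exceeded.

\begin{theorem}\label{thm:upper}
Let $0<T<1$. Under the independent attack, the rate (\ref{eq:rategen}) satisfies $K\le0$
\begin{enumerate}
\item[(a)] for $\eps\ge\eps_1$, in every coherent-state protocol that sends modes only from Alice to Bob;
\item[(b)] for $\eps\ge\eps_2$, in every coherent-state protocol;
\item[(c)] for $\eps\ge\eps_G$, in every Gaussian protocol.
\end{enumerate}
\end{theorem}

The idea is to turn any estimate of $Y$ by Alice into an estimate by Eve. Put $\lambda_j=1$ if the $j$th channel use goes from Alice to Bob, and $\lambda_j=-T$ otherwise.

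\begin{lemma}\label{lem:back}
Let $R=c\cdot Y-O$, where $O$ is a linear observable of $A$. There are linear observables $R_A,R_B$ of Alice's and Bob's initial systems, vectors $\xi_j\in\mathbb C^2$, and a linear observable $O_E$ of Eve such that
\begin{align}
R&=R_A+R_B+\sqrt r\sum_j\xi_j\cdot e_j,\label{eq:backA}\\
c\cdot Y-O_E&=R_B+\frac1{\sqrt r}\sum_j\lambda_j\,\xi_j\cdot e_j .\label{eq:backE}
\end{align}
They depend linearly on $(c,O)$, with real coefficients. For two choices of $(c,O)$,
\begin{equation}\label{eq:comm}
\omega(R_B,R_B')=-\sum_j\lambda_j\,\xi_j^\dagger J\xi_j' .
\end{equation}
\end{lemma}

\begin{proof}
Propagate $R$ backwards through the protocol in the Heisenberg picture. At each time it consists of a part in Alice's station, a part in Bob's station, and terms $\sqrt r\,\xi_j\cdot e_j$ from later channel uses. Here $\xi_j$ is the coefficient of $\mathrm{out}_j$ in the receiver's part just after the $j$th use. At the initial time this is (\ref{eq:backA}).

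Follow Bob's part, which starts as $c\cdot Y$ with $\omega=0$. His unitaries and displacements only re-express it. So does a homodyne measurement, where an outcome is replaced by one quadrature of the measured mode. An announcement moves a multiple of a public variable between the two parts, which does not affect $\omega$. A transmission to Bob removes $\xi_j\cdot\mathrm{out}_j$ and changes $\omega$ by $-\xi_j^\dagger J\xi_j'$. A transmission from Bob adds $\sqrt T\,\xi_j\cdot\mathrm{in}_j$ and changes $\omega$ by $T\xi_j^\dagger J\xi_j'$. This proves (\ref{eq:comm}), and also
\[
c\cdot Y=R_B+\sum_{A\to B}\xi_j\cdot\mathrm{out}_j-\sqrt T\sum_{B\to A}\xi_j\cdot\mathrm{in}_j+(\text{public variables}).
\]
By (\ref{eq:channel}), $\mathrm{out}_j=\sqrt{T/r}\,t_j+e_j/\sqrt r$ and $\sqrt T\,\mathrm{in}_j=\sqrt{T/r}\,t_j+Te_j/\sqrt r$. Eve holds the $t_j$ and the public variables, which gives (\ref{eq:backE}).
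\end{proof}

Independence of the initial systems, together with Lemma~\ref{lem:pur}, now gives
\begin{align}
Q_s(R)&=Q_s(R_A)+Q_s(R_B)+r\sum_j\xi_j^\dagger(W+sJ)\xi_j,\label{eq:costA}\\
c^\dagger\Gamma_{Y|E}(s)c&\le Q_s(R_B)+\frac{1-s^2}r\sum_j\lambda_j^2\,\xi_j^\dagger(W-sJ)^{-1}\xi_j .\label{eq:costE}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:upper} when $A$ is classical]
Take $c$ real and let $O$ be Alice's optimal linear estimate. Let $S_+$ and $S_-$ be the sums of $|\xi_j|^2$ over transmissions to Bob and from Bob, respectively. Subtracting (\ref{eq:costE}) from (\ref{eq:costA}) and averaging gives
\begin{equation}\label{eq:gap}
c^{\mathsf T}\big(\Gamma_{Y|A}-\av{\Gamma_{Y|E}}\big)c\ge Q_0(R_A)+(\mu-F)S_++(\mu-T^2F)S_- .
\end{equation}
The matrix $\av{\Gamma_{Y|E}}$ is real, because $\Gamma_{Y|E}(-s)$ is the complex conjugate of $\Gamma_{Y|E}(s)$. If the right side of (\ref{eq:gap}) is nonnegative for all $c$, then Lemma~\ref{lem:holevo} and concavity of $\ln\det$ give $K\le0$. This is so when $F\le\mu$, which proves (c) for classical $A$.

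In a coherent-state protocol, follow the squared Euclidean norm of the quadrature coefficients in Alice's part during the backward propagation. It starts at zero. Passive unitaries and displacements preserve it, and measurements can only increase it. A transmission from Alice adds $T|\xi_j|^2$, and one to Alice removes $|\xi_j|^2$. Her initial modes are vacua, so
\begin{equation}\label{eq:passive}
Q_0(R_A)\ge\max(0,\,TS_+-S_-).
\end{equation}
If $S_-=0$, the right side of (\ref{eq:gap}) is at least $(\mu+T-F)S_+$. This proves (a).

For (b) we may assume $\eps<\eps_G$, so that $\mu<1$ and $\tau=\mu r/(1-Tr)$ lies in $[0,1]$. From $F\le\mu/(1-Tr)$ we get $\mu-F\ge-\tau T$ and $\mu-T^2F\ge\tau$. By (\ref{eq:passive}), $Q_0(R_A)\ge\tau(TS_+-S_-)$. These three bounds show that the right side of (\ref{eq:gap}) is nonnegative.
\end{proof}

The appendix proves (c) when $A$ contains quantum modes. Note also that if modes travel only from Bob to Alice, then $S_+=0$, and (\ref{eq:gap}) gives $K\le0$ as soon as $T^2F\le\mu$. This happens strictly below $\eps_2$. Hence no one-way coherent-state protocol reaches $\eps_2$, in either direction of reconciliation.

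\section{Conclusion}\label{sec:concl}

Whether two-way quantum communication improves noise tolerance depends on the available optics. With coherent states and passive optics it does so at every distance, even against the optimal two-mode attack. The phase-flipped two-way protocol tolerates any noise below $\eps_2$, and no number of further passes improves on this. With arbitrary Gaussian operations the threshold is $\eps_G$, and a single pass of squeezed light attains it. Since $\eps_G\to0$ as $T\to0$, any fixed excess noise sets a finite maximal distance for all Gaussian protocols at once.

These results concern the sign of the asymptotic Devetak--Winter rate of a Gaussian raw key. They do not limit post-selection, nonlinear key maps, advantage distillation or the non-Gaussian protocols of \cite{Mele25}. The two-way lower bounds are for the two-mode attacks considered in \cite{Zhang17}. The upper bounds use only the independent attack, so they hold in every attack model that contains it. We leave open the largest multi-pass Gaussian key rate below the threshold.

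\appendix
\section{Upper bound for a decoder with quantum memory}

In this appendix we prove Theorem~\ref{thm:upper}(c) in general. Alice's best estimate now depends on $s$. We construct Eve's estimate from its first two Legendre coefficients.

\subsection*{Reduction to a quadratic form}

It suffices to take $\eps=\eps_G$. A noisier channel is the threshold channel followed by a Gaussian random displacement. Regarding that displacement as a private operation of the receiver can only increase $K$. From now on, $f(W)=r\mu$ and $\mu<1$.

Add private noise of variance $\Delta>0$ to each component of $Y$. The result is again a Gaussian protocol, whose matrices $\Gamma_{Y|S}(s)$ are increased by $\Delta I$. Its rate tends to the original rate as $\Delta\to0$ and to zero as $\Delta\to\infty$. By Lemma~\ref{lem:holevo}, its derivative in $\Delta$ is $\frac12\langle\tr\Gamma_{Y|E}^{-1}-\tr\Gamma_{Y|A}^{-1}\rangle$. It is therefore enough to show, for the noisy protocol and every real vector $d$, that
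\begin{equation}\label{eq:goal}
\av{d^{\mathsf T}\Gamma_{Y|A}(s)^{-1}d}\le\av{d^{\mathsf T}\Gamma_{Y|E}(s)^{-1}d}.
\end{equation}

For $\Gamma>0$ we have $d^{\mathsf T}\Gamma^{-1}d=\max_c(2\re d\cdot c-c^\dagger\Gamma c)$. Hence the left side of (\ref{eq:goal}) is the supremum of
\begin{equation}\label{eq:var}
\av{2\re d\cdot c(s)-Q_s\big(c(s)\cdot Y-O(s)\big)}
\end{equation}
over square-integrable $c(s),O(s)$. Square integrability costs nothing, since the pointwise optimizers can be chosen continuous on $(-1,1)$ and cut off near the endpoints.

Fix such functions, and let $R_B(s)$ and $\xi_j(s)$ be given by Lemma~\ref{lem:back}. Expand all functions in the Legendre polynomials $P_k$, normalized by $\av{P_k^2}=1$. Multiplication by $s$ couples only neighbouring $P_k$, and
\[
P_0=1,\qquad P_1=\sqrt3\,s,\qquad \av{sP_0P_1}=\frac1{\sqrt3},\qquad \av{sP_1P_2}=\frac2{\sqrt{15}} .
\]
For $\varphi=\sum_k\varphi_kP_k$ write $\tilde\varphi=\varphi_0+\theta\varphi_1P_1$, where $\theta\in[0,1]$ is chosen below.

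Use $\tilde c(s)$ as the trial function for Eve. The linear term of (\ref{eq:var}) is unchanged. By linearity, (\ref{eq:costE}) holds for $\tilde c,\tilde R_B,\tilde\xi_j$. So it suffices to show that the average of (\ref{eq:costA}) is at least the average of this bound. We drop $Q_s(R_A)\ge0$. Writing $R_k$ for the coefficients of $R_B(s)$ and $R_{\ge2}=\sum_{k\ge2}R_kP_k$, we have
\begin{align*}
\av{Q_s(R_B)-Q_s(\tilde R_B)}={}&(1-\theta^2)Q_0(R_1)+\av{Q_s(R_{\ge2})}\\
&+2\re\Big[\frac{1-\theta}{\sqrt3}\,\omega(R_0,R_1)+\frac2{\sqrt{15}}\,\omega(R_1,R_2)\Big].
\end{align*}
Drop the first two terms, which are nonnegative, and insert (\ref{eq:comm}) in the rest. The required inequality then splits over the channel uses and the two eigenvectors of $J$. The substitution $s\to-s$ turns the eigenvalue $-1$ into the eigenvalue $+1$. It remains to prove, for scalar functions $\xi(s)=\sum_k\xi_kP_k$ and $\lambda\in\{1,-T\}$, that
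\begin{align}
r\av{(W+s)|\xi|^2}&-2\lambda\re\Big[\frac{1-\theta}{\sqrt3}\bar\xi_0\xi_1+\frac2{\sqrt{15}}\bar\xi_1\xi_2\Big]\nonumber\\
&-\frac{\lambda^2}r\av{\frac{1-s^2}{W-s}\,|\tilde\xi|^2}\ \ge\ 0 .\label{eq:scalar}
\end{align}

\subsection*{Positivity of the form}

Let $f_k=\av{s^k(1-s^2)/(W-s)}$. Then $f_0=r\mu$, $f_1=Wf_0-\frac23=\mu^2-\frac23$ and $f_2=Wf_1$. Define $\alpha=3f_2/f_0>0$, so that
\begin{equation}\label{eq:moments}
3f_1=\alpha r^2,\qquad 3f_2=\alpha r\mu,\qquad 1-\alpha r^2=3(1-\mu^2)>0 .
\end{equation}

We first minimize (\ref{eq:scalar}) over the part of $\xi$ orthogonal to $P_0$ and $P_1$. Define $D>0$ by
\[
-D=\min_{\varphi\perp P_0,P_1}\Big[\av{(W+s)|\varphi|^2}+\frac4{\sqrt{15}}\re\varphi_2\Big].
\]
By scaling, that part contributes at least $-(r-\lambda)^2D|\xi_1|^2/r$. To compute $D$, note that the Schur complement of multiplication by $W+s$ onto $P_0,P_1$ has diagonal entries $W$, $W-D$ and off-diagonal entry $1/\sqrt3$. The first diagonal entry of its inverse is
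\[
\av{\frac1{W+s}}=\artanh\frac1W=\frac{W-f_0}{W^2-1}=\frac{W(1-r^2)}{W^2-1}.
\]
Taking reciprocals,
\[
\frac1{3(W-D)}=W-\frac{W^2-1}{W(1-r^2)}=\frac{1-\mu^2}{W(1-r^2)} .
\]
With $\nu=(1-r^2)/(1-\alpha r^2)$, this gives
\begin{equation}
\frac Dr=\frac{\mu(1-\alpha)}{1-\alpha r^2}=\mu(1-\alpha\nu).
\end{equation}
In particular $\alpha<1$. We now choose
\[
\theta=\frac{1-r}{1-\alpha r}.
\]
The function $u\mapsto(1-u)/(1-\alpha u)$ decreases on $[0,1]$, so
\begin{equation}\label{eq:order}
T\le\theta\le\nu\le1 .
\end{equation}

By (\ref{eq:moments}), what remains of (\ref{eq:scalar}) is the form in $(\xi_0,\xi_1)$ with entries
\begin{align*}
H_{00}&=\mu(1-\lambda^2),\\
H_{01}&=\big[r-\lambda(1-\theta)-\lambda^2\theta\alpha r\big]/\sqrt3,\\
H_{11}&=\mu\big[1-\lambda^2\theta^2\alpha-(r-\lambda)^2(1-\alpha\nu)\big].
\end{align*}

For $\lambda=1$ we have $H_{00}=0$, and $H_{01}=0$ by the choice of $\theta$. Since $\theta^2\le\nu$, we also have $H_{11}\ge\mu(1-T^2)(1-\alpha\nu)\ge0$.

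For $\lambda=-T$ we have $r-\lambda=1$, and (\ref{eq:order}) gives
\[
H_{00}\ge\mu(1-T\theta),\qquad H_{11}=\mu\alpha(\nu-T^2\theta^2)\ge\mu\alpha\nu(1-T\theta).
\]
Moreover $\sqrt3H_{01}=1-T\theta(1+T\alpha r)$ lies between $0$ and $1-T\theta$, because $T(1+r)\le1$. Hence $\det H\ge(1-T\theta)^2(\mu^2\alpha\nu-\frac13)$. By (\ref{eq:moments}), this is nonnegative provided that
\begin{equation}\label{eq:last}
\alpha\mu^2(1-r^2)\ge1-\mu^2 .
\end{equation}

To prove (\ref{eq:last}), put $z=W^{-2}$. By (\ref{eq:muF}), $\mu^2=\av{(1-s^2)/(1-zs^2)}$. Together with $r^2=z\mu^2$ and $\alpha\mu^2=3Wf_2$, this gives
\[
1-\mu^2=(1-z)\sum_{k\ge0}\frac{z^k}{2k+3},\qquad
1-r^2=(1-z)\sum_{k\ge0}\frac{z^k}{2k+1},
\]
\[
\alpha\mu^2=\sum_{k\ge0}g_kz^k,\qquad g_k=\frac3{2k+3}-\frac3{2k+5}.
\]
Divide (\ref{eq:last}) by $1-z$ and compare the coefficients of $z^k$. For $k=0$ they are $\frac25$ and $\frac13$. For $k\ge1$, the coefficient on the left is at least
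\begin{align*}
\frac{g_0}{2k+1}+\frac{g_1+\dots+g_k}{2k-1}
&=\frac{2/5}{2k+1}+\frac{1/10}{2k-1}+\frac{1/2}{2k+5}\\
&\ge\frac1{2k+14/5}>\frac1{2k+3},
\end{align*}
by convexity of $u\mapsto1/u$. This proves (\ref{eq:last}), and with it (\ref{eq:scalar}), (\ref{eq:goal}) and Theorem~\ref{thm:upper}(c). \qed

\end{document}
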